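\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\U}{\mathsf{U}}
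\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\Sv}{\mathsf{Sv}}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ty}{Ty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{Postnikov completeness in cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bezem, Coquand and Huber proved constructively that the universe of
  their cubical set model is univalent.  For the same model, and in
  the same metatheory, we prove that this universe is also Postnikov
  complete: it is the limit of its subuniverses of $n$-types.  In
  particular Whitehead's principle holds.  By contrast, the model
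  validates dependent choice, or countable choice for types of any
  fixed connectivity, exactly when the metatheory satisfies the weak
  limited principle of omniscience.  In a classical metatheory we
  identify the homotopy theory of the model as a presheaf
  $\infty$-topos on finite permutation groups, we validate
  propositional resizing, and we show that the propositional logic of
  the model is exactly that of weak excluded middle.
\end{abstract}

\maketitle

\section{Review of the model}
\label{sec:review}

We work with the model of type theory of Bezem, Coquand and
Huber~\cite{BCH14}, in the notation of~\cite{BCH17}, and begin by
collecting what we need about it.

The objects of the category $\CC$ are finite sets of names, drawn from
a countable set with decidable equality.  Subsets of such finite sets
are always understood to be decidable.  A morphism $f\co K\to I$ is a
function $I\to K\cup\set{0,1}$ which takes no name twice.  It is
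\emph{defined on} $J\subseteq I$ if it maps $J$ into $K$, and then
$Jf$ denotes the image of $J$.  We have faces $(j/c)\co I-j\to I$ for
$c\in\set{0,1}$ and degeneracies $s_i\co I,i\to I$.  If $f$ is not
defined on $J$, then $f=(j/c)f'$ for some $j\in J$.

A cubical set $\Gamma$ is a presheaf on $\CC$, and $\rho\in\Gamma(I)$
is a cube of \emph{dimension} $|I|$.  A type $A\in\Ty(\Gamma)$ is a
presheaf on the category of elements of $\Gamma$; its total cubical
set is $\Gamma.A$.  For $J\subseteq I$, a \emph{$J$-tube}
$[J\mapsto\vec u]$ in $A$ over $\rho$ consists of \emph{sides}
$u_{jc}\in A\rho(j/c)$, for $j\in J$ and $c\in\set{0,1}$, which agree
on common faces.  An \emph{open box}
$[J\mapsto\vec u;(i,\epsilon)\mapsto u_{i\epsilon}]$ has one further
compatible side, the \emph{lid}, where $i\in I-J$.  A \emph{filler} is
an element of $A\rho$ with the given sides as faces.  A tube can be
restricted along any morphism defined on $J$, and an open box along
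any morphism defined on $J,i$.  Such morphisms are \emph{allowed}, and
a choice of fillers is \emph{uniform} if it commutes with them.  A
\emph{Kan structure} $\kappa$ is a uniform choice of fillers for open
boxes, and an \emph{acyclic-fibration structure} $\ext$ is one for
tubes.  We use the following results of~\cite{BCH14,BCH17}.
\begin{enumerate}[(B1)]
\item Kan types model type theory with $\Pi$, $\Sigma$, function
  extensionality, and identity types equivalent to the path types
  $\Path\,x\,y$.  There is a univalent Kan universe $\U$, whose
  sections over $\Gamma$ correspond naturally to small Kan types over
  $\Gamma$.
\item A contractible Kan type has an acyclic-fibration structure.
  Conversely, a type with such a structure has a Kan structure and is
  contractible \cite[Lemma~3]{BCH17}.
\end{enumerate}
An element of $(\Path\,x\,y)\rho$ is a cube over $\rho s_i$, with $i$
fresh and taken up to renaming, whose $i$-faces are $x\rho$ and
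$y\rho$.  Since open boxes are connected, constant cubical sets and
disjoint sums of Kan types are Kan.  This interprets finite types,
sums and $\NN$.  A type over $\Gamma.\NN$ is a sequence of types over
$\Gamma$, and its product is computed pointwise.

The model \emph{validates} a closed type if that type has a section.
By (B1) we can reason \emph{internally}, as in~\cite{HoTT}.  To
validate an implication it suffices to construct a section of the
conclusion over every $\Gamma$ over which the hypotheses are given.
Sections~\ref{sec:local}--\ref{sec:choice} take place in the
constructive metatheory of~\cite{BCH17}.  All existence statements
there are witnessed by explicit operations, so iterating them requires
no choice.

Our main aim is to strengthen the univalence theorem of~\cite{BCH17}
by the equivalence $\U\simeq\lim_n\U_{\le n}$
(Theorem~\ref{thm:postnikov}).  We then determine when the model has
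countable choice (Theorem~\ref{thm:choice}) and, classically, what its
homotopy theory and its propositional logic are
(Theorems~\ref{thm:topos} and~\ref{thm:logic}).

\section{Local sections}
\label{sec:local}

Classically one builds sections by induction on nondegenerate cubes.
Constructively we cannot decide in which directions a cube is
degenerate.  We use instead a decidable set of directions which behaves
like the set of nondegenerate ones.

\begin{definition}
  A \emph{marking} on $\Gamma$ assigns a subset $D\rho\subseteq I$ to
  each $\rho\in\Gamma(I)$, so that $D(\rho f)=(D\rho)f$ whenever $f$
  is defined on $D\rho$.  A \emph{local section} $(D,a)$ of
  $A\in\Ty(\Gamma)$ consists of a marking $D$ and elements
  $a\rho\in A\rho$ with $(a\rho)f=a(\rho f)$ whenever $f$ is defined
  on $D\rho$.
\end{definition}

The union of two markings is a marking.  Local sections can be pulled
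back along substitutions and composed with maps of types.

\begin{lemma}
  \label{lem:patch}
  Let $D$ be a marking on $\Gamma$ and $A\in\Ty(\Gamma)$.  Suppose
  each $D\rho$-tube $\vec u$ in $A$ over $\rho$ is given a filler
  $e\,\rho\,\vec u$, and that $e$ commutes with morphisms defined on
  $D\rho$.  Then $A$ has a section $t$ with $t\rho=e\,\rho\,\vec u$,
  where $u_{jc}=t(\rho(j/c))$.
\end{lemma}
\begin{proof}
  By induction on $d$ we define $t$ on cubes of dimension at most $d$
  and prove $(t\rho)f=t(\rho f)$ for $f\co K\to I$ with
  $|I|,|K|\le d$.  By the induction hypothesis $\vec u$ is a tube, so
  the formula defines $t\rho$.  For naturality we use a side induction
  on $|I|$.  If $f$ is defined on $D\rho$, then $\vec uf$ is the tube
  used to define $t(\rho f)$, and the assumption on $e$ applies.
  Otherwise $f=(j/c)f'$ with $j\in D\rho$, and
  $(t\rho)f=t(\rho(j/c))f'=t(\rho f)$.
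\end{proof}

A \emph{proposition} is a Kan type $P$ with a section of
$\Pi(x\,y:P)\,\Path\,x\,y$.

\begin{corollary}
  \label{cor:local-prop}
  A proposition with a local section has a section.
\end{corollary}
\begin{proof}
  Let $(D,a)$ be a local section of $P$.  Over $\Gamma.P$ the type $P$
  is contractible, so it has an acyclic-fibration structure $\ext$.
  Take $e\,\rho\,\vec u=\ext\,(\rho,a\rho)\,[D\rho\mapsto\vec u]$ in
  Lemma~\ref{lem:patch}.
\end{proof}

Let $\Sv(I)$ be the set of decidable sieves on $I$, with restrictions
$\phi f=\set{g\mid fg\in\phi}$.  A sieve is \emph{total} if it
contains the identity.

\begin{lemma}
  \label{lem:support}
  There is a marking $\supp$ on $\Sv$, empty on total sieves, such
  that $\phi$ is total as soon as it contains a morphism defined on
  $\supp\phi$.
\end{lemma}
\begin{proof}
  Every morphism into $I$ is a split epimorphism followed by one of
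  the finitely many iterated faces of $I$.  A sieve is determined by
  the iterated faces it contains, so $\Sv(I)$ has decidable equality.
  Put
  \[
    \supp\phi=\set{i\in I\mid \phi(i/0)s_i\ne\phi}.
  \]
  Applying $(i/0)s_i$ for all other names $i$ shows that $\phi$ is a
  degeneracy of a sieve on $\supp\phi$, and this is the least subset
  of $I$ with that property.  Hence $\phi f$ depends only on the
  values of $f$ on $\supp\phi$, and $\supp(\phi f)$ is contained in
  the set of these values.

  Let $f\co K\to I$ be defined on $\supp\phi$.  Let $g\co I\to K$ send
  $f(i)$ to $i$ for $i\in\supp\phi$, and all other names to $0$.  Then
  $\phi fg=\phi$.  So $|\supp\phi|\le|\supp(\phi f)|$, which forces
  $\supp(\phi f)=(\supp\phi)f$.  If moreover $f\in\phi$, then $\phi f$
  is total, and so is $\phi fg=\phi$.
\end{proof}

A cubical subset $\Delta\subseteq\Gamma$ is \emph{decidable} if each
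$\Delta(I)\subseteq\Gamma(I)$ is.  It then determines a marking
$D_\Delta\rho=\supp\set{f\mid\rho f\in\Delta}$, which is empty on
$\Delta$ and satisfies:
\begin{equation}
  \label{eq:outside}
  \text{if $\rho\notin\Delta$ and $f$ is defined on $D_\Delta\rho$,
    then $\rho f\notin\Delta$.}
\end{equation}
This gives a short proof of a known extension property
(cf.\ Swan~\cite[Section~7.5.3]{SwanLift}).

\begin{corollary}
  \label{cor:extend}
  If $A\in\Ty(\Gamma)$ has an acyclic-fibration structure and
  $\Delta\subseteq\Gamma$ is decidable, then every section $t$ of $A$
  over $\Delta$ extends to $\Gamma$.
\end{corollary}
\begin{proof}
  Apply Lemma~\ref{lem:patch} to $D_\Delta$, letting $e\,\rho\,\vec u$
  be $t\rho$ if $\rho\in\Delta$ and
  $\ext\,\rho\,[D_\Delta\rho\mapsto\vec u]$ otherwise.
  By~\eqref{eq:outside} the relevant restrictions preserve this case
  distinction.
\end{proof}

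Kan structures can be patched in a similar way.  Let $D$ be a marking
on $\Gamma.A$.  The \emph{free} names of an open box
$m=[J\mapsto\vec u;(i,\epsilon)\mapsto u_{i\epsilon}]$ are those
outside $J,i$.  Let $Nm$ be the set of free names which are marked on
some side of $m$, the lid included.  We call $m$ \emph{saturated} if
$Nm$ is empty.  If an allowed $f$ is defined on $Nm$, then it is
defined on the marked names of every side, so $N(mf)=(Nm)f$.  In
particular allowed morphisms preserve saturation.

\begin{lemma}
  \label{lem:saturated}
  A uniform choice of fillers for the saturated open boxes in $A$
  extends to a Kan structure $\kappa$ on $A$.
\end{lemma}
\begin{proof}
  By induction on $d$ we define $\kappa\,m$ for boxes with at most $d$
  free names, and prove $(\kappa\,m)f=\kappa\,(mf)$ when both $m$ and
  $mf$ are such boxes.  For saturated $m$ there is nothing to do.
  Otherwise enlarge the tube of $m$ by the sides $\kappa\,(m(k/c))$
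  for $k\in Nm$ and $c\in\set{0,1}$.  They fit the old sides because
  they are fillers, and they fit each other by the induction
  hypothesis.  The resulting box $m^+$ has fewer free names, and we
  put $\kappa\,m=\kappa\,m^+$.

  For uniformity we use a side induction on the number of free names
  of $m$.  If $f$ is defined on $Nm$, the induction hypothesis gives
  $(mf)^+=m^+f$ and then
  $(\kappa\,m^+)f=\kappa\,(m^+f)=\kappa\,(mf)$.  Otherwise
  $f=(k/c)f'$ with $k\in Nm$, and
  $(\kappa\,m)f=(\kappa\,(m(k/c)))f'=\kappa\,(mf)$.
\end{proof}

\section{Truncations}
\label{sec:trunc}

To state our results we need truncations in $\U$, and to prove them we
need to know when a propositional truncation has a section.  We obtain
both from a construction of small images.  It is modelled on the
factorization behind Swan's identity types, as presented
in~\cite[Section~4]{BCH17}.  The passage from small images to
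$n$-truncations is due to Rijke~\cite{Rijke}.

\begin{lemma}
  \label{lem:image}
  Let $\alpha\co A\to B$ be a map of Kan types over $\Gamma$, with $A$
  small.  Let $R(a,b)$, for $a:A$ and $b:B$, be a small Kan type
  equivalent to $\Path\,(\alpha\,a)\,b$.  Then there are a small Kan
  type $M$ and a map $p\co M\to B$ such that
  \begin{enumerate}[\upshape(i)]
  \item $F(a)=\Sigma(m:M)\,R(a,p\,m)$ is contractible over $\Gamma.A$;
  \item $\Sigma(a:A)\,R(a,p\,m)$ has a local section over $\Gamma.M$;
  \item $p$ is an embedding.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The type $\Sigma(b:B)\,R(a,b)$ over $\Gamma.A$ is contractible, so
  it has an acyclic-fibration structure $\ext$.  We let an element of
  $M\rho$ be a pair
  \[
    m=(a,[J\mapsto\vec w]),
  \]
  where $a\in A\rho$ and $\vec w$ is a $J$-tube in $F$ over
  $(\rho,a)$, possibly empty.  Write $w_{jc}=(m_{jc},r_{jc})$, and let
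  $p\vec w$ be the tube with sides $(p\,m_{jc},r_{jc})$.  Define
  $p\,m\in B\rho$ and $r\,m\in R(\rho,a,p\,m)$ by
  \[
    (p\,m,r\,m)=\ext\,(\rho,a)\,[J\mapsto p\vec w].
  \]
  Put $mf=(af,[Jf\mapsto\vec wf])$ if $f$ is defined on $J$, and
  $mf=m_{jc}f'$ if $f=(j/c)f'$ with $j\in J$.  The latter does not
  depend on $j$, since the sides agree on common faces.

  The sides of a tube have lower dimension, so this is an ordinary
  recursion on dimension, organized as in Lemma~\ref{lem:patch}.  Two
  equations are verified along with it.  The equation $(mf)g=m(fg)$
  reduces to the same equation for the sides if $fg$ is defined on
  $J$; otherwise both of its terms are the same restriction of some
  $m_{jc}$.  The equation $p(mf)=(p\,m)f$ holds by uniformity of
  $\ext$ if $f$ is defined on $J$, and otherwise because $\ext$
  extends $p\vec w$.  The sets $M\rho$ are small since $A$ and $R$
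  are.

  The pair $(m,r\,m)$ fills $\vec w$, uniformly in $\vec w$.  So $F$
  has an acyclic-fibration structure, and (B2) gives (i) and a Kan
  structure $\kappa_F$.  Marking $m$ by $J$ and sending it to
  $(a,r\,m)$ gives (ii).

  We now construct a Kan structure on $M$ by
  Lemma~\ref{lem:saturated}.  Let
  $[J\mapsto\vec u;(i,\epsilon)\mapsto u_{i\epsilon}]$ be a saturated
  box in $M$ over $\rho$, and let $(a_0,r_0)$ be the value of the
  local section (ii) at its lid.  Put
  \begin{align*}
    a&=\kappa_A\,\rho\,[(i,\epsilon)\mapsto a_0],\\
    v_{jc}&=\kappa_R\,(\rho(j/c),a(j/c),p\,u_{jc})\,
            [(i,\epsilon)\mapsto r_0(j/c)].
  \end{align*}
  By uniformity of $\kappa_R$, the pairs $(u_{jc},v_{jc})$ and
  $(u_{i\epsilon},r_0)$ form an open box in $F$ over $(\rho,a)$.  We
  fill it with $\kappa_F$ and take the first component.  By
  saturation, an allowed morphism is defined on the marked names of
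  the lid, so it commutes with the formation of $(a_0,r_0)$.  It
  commutes with the other steps by uniformity.

  Finally, by (i), an element of $\Sigma(a:A)\,R(a,p\,m)$ yields a
  proof that the fiber of $p$ over $p\,m$ is contractible.  This
  proposition therefore has a local section over $\Gamma.M$, and
  Corollary~\ref{cor:local-prop} gives (iii).
\end{proof}

\begin{corollary}
  \label{cor:prop-trunc}
  The universe has a propositional truncation $\trunc{-}\co\U\to\U$.
  For a small Kan type $A$ over any $\Gamma$, the type $\trunc A$ has
  a section if and only if $A$ has a local section.
\end{corollary}
\begin{proof}
  Apply Lemma~\ref{lem:image} to the generic type over $\U$, with
  $B=R=1$.  Then $\trunc A=M$ is a proposition by (iii), and receives
  a map from $A$ by (i).  By (ii), $A$ has a local section over
  $\Gamma.\trunc A$.  So any proposition receiving a map from $A$ has
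  a section over $\Gamma.\trunc A$, by
  Corollary~\ref{cor:local-prop}.  This is the elimination principle.

  Pulling back (ii) along a section of $\trunc A$ gives a local
  section of $A$.  The converse is again
  Corollary~\ref{cor:local-prop}.
\end{proof}

Internally, every type in $\U$ is \emph{$(-2)$-connected}, and $A$ is
\emph{$(n+1)$-connected} if $\trunc A$ holds and all path types of $A$
are $n$-connected.  A map is $n$-connected if its fibers are, and
\emph{surjective} if it is $(-1)$-connected.  We recall three standard
facts (cf.~\cite[Section~7.5]{HoTT}).  With the present definition
their proofs need only propositional truncation.
\begin{enumerate}[(C1)]
\item If $f\co A\to B$ is $n$-connected and $P$ is a family of
  $n$-types over $B$, then restriction
  $\Pi(b:B)\,P\,b\to\Pi(a:A)\,P(f\,a)$ is an equivalence.
\item A map $f$ is $(n+1)$-connected if and only if it is surjective
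  and all the maps $\ap\,f$ on path types are $n$-connected.
\item If $g$ and $gf$ are $(n+1)$-connected, then $f$ is
  $n$-connected.
\end{enumerate}
By (C1), an $n$-connected map into an $n$-type is an $n$-truncation.

\begin{corollary}
  \label{cor:trunc}
  For $n\ge-1$ and $A:\U$ there are an $n$-type $\trunc A_n:\U$ and an
  $n$-connected map $A\to\trunc A_n$.
\end{corollary}
\begin{proof}
  We work with the generic type $A$ and use recursion on $n$, starting
  from Corollary~\ref{cor:prop-trunc}.  Let $B=(A\to\U)$ and
  \[
    \alpha\,a\,x=\trunc{\Path\,a\,x}_n,\qquad
    R(a,b)=\Pi(x:A)\,\Equiv\,(\alpha\,a\,x)\,(b\,x).
  \]
  By univalence Lemma~\ref{lem:image} applies.  By (i), $\alpha$
  factors up to homotopy as a map $q\co A\to M$ followed by the
  embedding $p$.  By (ii) and Corollary~\ref{cor:prop-trunc}, $q$ is
  surjective.

  By (C1) and path induction, evaluation at reflexivity identifies the
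  families of maps $\alpha\,a\,x\to\alpha\,a'\,x$ with
  $\trunc{\Path\,a'\,a}_n$.  Each such family is merely induced by a
  path, and so consists of equivalences.  Hence
  \[
    \Path\,(q\,a)\,(q\,a')\simeq R(a,\alpha\,a')
    \simeq\trunc{\Path\,a'\,a}_n,
  \]
  and $\ap\,q$ corresponds to inversion followed by truncation.  As
  $q$ is surjective, $M$ is an $(n+1)$-type, and $q$ is
  $(n+1)$-connected by (C2).
\end{proof}

\section{Whitehead's principle and Postnikov towers}
\label{sec:postnikov}

Whitehead's principle says that a map which is $n$-connected for all
$n$ is an equivalence.  It does not follow from univalence
\cite[Section~8.8]{HoTT}, and Postnikov completeness is stronger still
(see \cite[Section~5.5.6]{HTT} and~\cite{AnelBarton}).  One
constructive approach to such principles is to change the model:
Sattler has announced a model which presents $\infty$-groupoids,
obtained from a different cubical model by a lex
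modality~\cite{Sattler,CHS}.  We show that for these two principles
the original model needs no change.

The idea is a form of cellular approximation.  We embed $A$ in an
$n$-type which agrees with $A$ in low dimensions, in such a way that
we can decide which elements come from $A$.  This $n$-type consists of
partial elements, in a sense similar to that of~\cite{CCHM}.

\begin{definition}
  Let $A\in\Ty(\Gamma)$, $n\ge-2$ and $\rho\in\Gamma(I)$.  An element
  of $(T_nA)\rho$ is a pair $(\phi,u)$, where $\phi\in\Sv(I)$ contains
  every $f\co K\to I$ with $|K|\le n+1$, and $u$ is a family of
  elements $u_f\in A\rho f$, for $f\in\phi$, with $u_fg=u_{fg}$.  Its
  restriction along $f$ is $(\phi f,(u_{fg})_g)$.
\end{definition}

There is an evident map $\eta\co A\to T_nA$.  It identifies $A$ with
the pairs whose sieve is total, and this condition is decidable.

\begin{lemma}
  \label{lem:T}
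  The type $T_nA$ has uniform fillers for the $J$-tubes with
  $|J|\ge n+2$.  If $A$ is a small Kan type, then $T_nA$ is a small
  Kan type and an $n$-type.
\end{lemma}
\begin{proof}
  Given a tube with sides $(\phi_{jc},u^{jc})$, we take their union:
  $\phi$ consists of the morphisms $f=(j/c)f'$ with $j\in J$ and
  $f'\in\phi_{jc}$, and $u_f=u^{jc}_{f'}$.  The sides agree on common
  faces, so neither membership nor the value depends on the side
  through which $f$ is factored.  A morphism $f\co K\to I$ with
  $|K|\le n+1$ cannot be defined on all of $J$, because it takes no
  name twice.  It therefore factors through a side and lies in $\phi$.
  So $(\phi,u)$ is a filler.  It is uniform since, for $f$ defined on
  $J$, we have $(fg)(j)=c$ exactly when $g(f(j))=c$.

  Let $A$ be a small Kan type; smallness of $T_nA$ is clear.  Mark
  $(\phi,u)$ by $\supp\phi$ and consider a saturated open box with
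  tube directions $J$.  If $|J|\le n+1$, then the sieve $\phi$ of any
  side has $|\supp\phi|\le n+1$.  So $\phi$ contains the face which
  sets all other names to $0$, and it is total by
  Lemma~\ref{lem:support}.  The box thus lies in $A$, where we fill
  it.  If $|J|\ge n+2$, we fill first the $J$-tube bounding the
  missing side and then the resulting $(J,i)$-tube.  Allowed morphisms
  preserve $|J|$, so these fillers are uniform, and
  Lemma~\ref{lem:saturated} gives a Kan structure.

  Finally, any Kan type $B$ with uniform fillers for the tubes with
  $|J|\ge n+2$ is an $n$-type.  For $n=-2$ this is (B2).  For larger
  $n$, a $J$-tube in $\Path\,x\,y$ over $\Gamma.B.B$ is, together with
  its endpoints, a $(J,i)$-tube in $B$ with $i$ fresh.  So the path
  type satisfies the hypothesis for $n-1$, and we conclude by
  induction.
\end{proof}

The counting argument in this proof relies on the absence of diagonals
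in $\CC$.

\begin{lemma}
  \label{lem:approx}
  Let $A$ be an $n$-connected small Kan type over $\Gamma$, and let
  $t$ be a section of $A$ over a decidable $\Delta\subseteq\Gamma$.
  Then $t$ extends to a decidable $\Delta'\supseteq\Delta$ which
  contains all cubes of dimension at most $n+1$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:T} and (C1), applied to $A\to1$, there are
  sections $b$ of $T_nA$ and $h$ of $\Pi(a:A)\,\Path\,b\,(\eta\,a)$.
  Then $(\eta\,t,h\,t)$ is a section over $\Delta$ of the contractible
  Kan type $\Sigma(y:T_nA)\,\Path\,b\,y$.  Extend it to $\Gamma$ by
  (B2) and Corollary~\ref{cor:extend}, and let $t'$ be the first
  component.  Let $\Delta'$ consist of the $\rho$ for which the sieve
  of $t'\rho$ is total.  This is a decidable cubical subset.  It
  contains $\Delta$, and by the definition of $T_nA$ it contains all
  cubes of dimension at most $n+1$.  Over $\Delta'$ the section $t'$
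  takes values in $A$.
\end{proof}

\begin{theorem}[Whitehead's principle]
  \label{thm:whitehead}
  The model validates that every map between types in $\U$ which is
  $n$-connected for all $n$ is an equivalence.
\end{theorem}
\begin{proof}
  Let $A$ be a small Kan type over $\Gamma$ which is $n$-connected for
  all $n$.  Starting with the empty subset, Lemma~\ref{lem:approx}
  gives $\Delta_0\subseteq\Delta_1\subseteq\cdots$ and compatible
  sections over them, where $\Delta_n$ contains the cubes of dimension
  at most $n+1$.  Their union is a section over $\Gamma$.

  So, internally, every type in $\U$ which is $n$-connected for all
  $n$ has an element.  This applies also to its path types, so it is
  contractible.  Now apply this to the fibers of the map.
\end{proof}

A \emph{tower} is a sequence of types $X_n$ and maps
$p_n\co X_{n+1}\to X_n$, for $n:\NN$.  Its limit is
\[
  \lim X=\Sigma\bigl(x:\Pi(n:\NN)\,X_n\bigr)\,
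  \Pi(n:\NN)\,\Path\,(p_n\,x_{n+1})\,x_n,
\]
with projections $\pi_n\co\lim X\to X_n$.

\begin{lemma}
  \label{lem:tower}
  Given a tower of small Kan types over $\Gamma$, let $(D_n,a_n)$ be a
  local section of the fiber type $\fib\,p_n$ over $\Gamma.X_n$, for
  each $n$.  For a cube $(\rho,x_0)$ of $\Gamma.X_0$ define
  recursively $(x_{n+1},\omega_n)=a_n(\rho,x_n)$.  Suppose that for
  every such cube and each of its names $i$ we can decide whether
  \begin{equation}
    \label{eq:never}
    i\notin D_n(\rho,x_n)\quad\text{for all $n$}.
  \end{equation}
  Then $\pi_0$ is surjective.
\end{lemma}
\begin{proof}
  Let $D(\rho,x_0)$ be the set of names for which~\eqref{eq:never}
  fails.  If $f$ is defined on this set, it is defined on every
  $D_n(\rho,x_n)$.  By induction on $n$, the sequence associated with
  $(\rho f,x_0f)$ is then $(x_nf,\omega_nf)_n$, and
  $D_n(\rho f,x_nf)=(D_n(\rho,x_n))f$.  It follows that $D$ is a
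  marking.  The sequence $(x_n,\omega_n)_n$, paired with the constant
  path at $x_0$, is a local section of $\fib\,\pi_0$ for this marking.
  Apply Corollary~\ref{cor:prop-trunc}.
\end{proof}

\begin{theorem}
  \label{thm:limits}
  The model validates the following for all $k\ge-1$: if $X$ is a
  tower in $\U$ and each $p_n$ is $(k+n)$-connected, then
  $\pi_0\co\lim X\to X_0$ is $k$-connected.
\end{theorem}
\begin{proof}
  Let first $k=-1$.  As $p_n$ is surjective, $\fib\,p_n$ has a local
  section $(D'_n,a'_n)$.  By Lemma~\ref{lem:approx} it also has a
  section $t_n$ over a decidable $\Delta_n\subseteq\Gamma.X_n$ which
  contains all cubes of dimension at most $n$.  Put
  \[
    (D_n\xi,a_n\xi)=
    \begin{cases}
      (\emptyset,\,t_n\xi)&\text{if $\xi\in\Delta_n$,}\\
      (D'_n\xi\cup D_{\Delta_n}\xi,\,a'_n\xi)&\text{otherwise.}
    \end{cases}
  \]
  By~\eqref{eq:outside} this is a local section.  On cubes of
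  dimension $d$ the marking $D_n$ is empty for all $n\ge d$.  So
  \eqref{eq:never} is a finite conjunction of decidable conditions,
  and Lemma~\ref{lem:tower} applies.

  For $k\ge0$ we argue internally, by induction on $k$.  A fiber of
  $\pi_0$ is the limit of the corresponding fibers of the maps
  $X_n\to X_0$, and the maps in that tower are base changes of the
  $p_n$.  We may thus assume that $X_0$ is contractible.  Then
  $\trunc{\lim X}$ holds by the first case.  For $x,y:\lim X$, the
  type $\Path\,x\,y$ is the limit of the types $\Path\,x_n\,y_n$,
  along the maps $\ap\,p_n$ composed with equivalences.  These maps
  are $(k-1+n)$-connected by (C2), and $\Path\,x_0\,y_0$ is
  contractible.  So $\Path\,x\,y$ is $(k-1)$-connected by the
  induction hypothesis.
\end{proof}

Let $\U_{\le n}$ be the type of $n$-types in $\U$.  These types form a
tower under truncation, and the maps $\trunc{-}_n$ form a cone on it
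with vertex $\U$.  We come to the main result.

\begin{theorem}[Postnikov completeness]
  \label{thm:postnikov}
  The model validates that the map
  \[
    \U\longrightarrow\lim_n\U_{\le n},\qquad
    A\longmapsto(\trunc A_n)_n,
  \]
  is an equivalence, and that $A\to\lim_n\trunc A_n$ is an equivalence
  for every $A:\U$.
\end{theorem}
\begin{proof}
  We argue internally.  By univalence, an element of the codomain is
  the same as a tower $X$ in which each $X_n$ is an $n$-type and each
  $p_n$ is $n$-connected.  We show that $X\mapsto\lim X$ is an
  inverse.

  Discarding the first $n$ stages does not change the limit, so
  $\pi_n$ is $n$-connected by Theorem~\ref{thm:limits} with $k=n$.  It
  therefore induces an equivalence $\trunc{\lim X}_n\simeq X_n$.
  These equivalences commute with the maps of the towers, by (C1) and
  the homotopies between $p_n\pi_{n+1}$ and $\pi_n$.  By univalence,
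  $X$ is equal to the tower of truncations of $\lim X$.

  Conversely, consider $u\co A\to\lim_n\trunc A_n$.  The map
  $\pi_{n+1}$ is $(n+1)$-connected, as just shown, and so is the
  truncation map $\pi_{n+1}u$.  By (C3), $u$ is $n$-connected for all
  $n$, and by Theorem~\ref{thm:whitehead} it is an equivalence.
\end{proof}

Taking path types refines the description of equality in $\U$ given by
univalence to
\[
  \Path_\U\,A\,B\simeq\lim_n\Equiv\,\trunc A_n\,\trunc B_n.
\]

\section{Countable and dependent choice}
\label{sec:choice}

Can the growth of connectivity in Theorem~\ref{thm:limits} be dropped?
\emph{Dependent choice} states that $\pi_0$ is surjective for every
tower of surjections in $\U$.  For $d\ge0$, the weaker axiom
$\mathsf{CC}_d$ of Anel and Barton~\cite{AnelBarton} states that
$\trunc{\Pi(n:\NN)\,A_n}$ holds for every sequence of
$(d-1)$-connected types in $\U$.  Thus $\mathsf{CC}_0$ is countable
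choice.  They prove that in an $\infty$-topos satisfying some
$\mathsf{CC}_d$ every Postnikov tower is the tower of its limit.  The
next theorem shows that this route to Theorem~\ref{thm:postnikov} is
not available constructively.

Swan~\cite{SwanChoice} showed that several choice principles fail in
cubical sets if the metatheory satisfies Brouwer's continuity
principle.  Our test object is a higher-dimensional analogue of the
countable power of the circle considered there.  Recall that the
\emph{weak limited principle of omniscience} (WLPO) says that, for
every $g\co\NN\to\set{0,1}$, it is decidable whether $g$ is constantly
$0$.

\begin{theorem}
  \label{thm:choice}
  For each $d\ge0$ the following are equivalent:
  \begin{enumerate}[\upshape(i)]
  \item WLPO holds in the metatheory;
  \item the model validates dependent choice;
  \item the model validates $\mathsf{CC}_d$.
  \end{enumerate}
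\end{theorem}
\begin{proof}
  WLPO decides~\eqref{eq:never}, so (i) implies (ii) by
  Corollary~\ref{cor:prop-trunc} and Lemma~\ref{lem:tower}.  To derive
  (iii) from (ii), use the tower of finite products
  $A_0\times\dots\times A_{n-1}$.

  Assume (iii).  Let $Z(I)$ be the set of cellular $(d+1)$-cocycles of
  the cube $[0,1]^I$ with coefficients in $\ZZ/2$.  Morphisms of $\CC$
  induce cellular maps, so $Z$ is a cubical set.  A cocycle $z$ on
  $[0,1]^{I,i}$ is uniquely given by its face $z(i/\epsilon)$ together
  with the $d$-cochain $h(e)=z(e\times[0,1])$ on $[0,1]^I$.  Here $h$
  is arbitrary, and the opposite face is $z(i/\epsilon)+\delta h$.  An
  open box prescribes $z(i/\epsilon)$ and the values of $h$ on the
  cells of the tube.  Extending $h$ by zero commutes with allowed
  morphisms, so $Z$ is Kan.

  Fix $I$ with $|I|=d+1$, so that $Z(I)=\ZZ/2$.  For $w\in Z(I,j)$ the
  cocycle condition says that the values on all faces sum to zero.
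  Hence
  \begin{equation}
    \label{eq:cocycle}
    \text{if $w(i/0)=w(i/1)$ for all $i\in I$, then $w(j/0)=w(j/1)$.}
  \end{equation}

  Let $Y$ be the fiber of $Z\to\trunc Z_d$ over the image of $0$, with
  its evident base point $y_0$ and projection $q\co Y\to Z$.  Then $Y$
  is $d$-connected.  The fibers of $q$ are $(d-1)$-types, so $q$
  induces an equivalence on $(d+1)$-fold loop types.  A vertex of such
  a loop type is an $I$-cube whose faces are all degeneracies of the
  base point.  So there is a cube $\omega\in Y(I)$ of this kind with a
  path of loops from $q\,\omega$ to $1\in Z(I)$.
  By~\eqref{eq:cocycle}, $q\,\omega=1$.

  Over $\Gamma=Y^{\NN}$ the types $A_n(x)=\Path\,y_0\,x_n$ are
  $(d-1)$-connected.  By (iii) and Corollary~\ref{cor:prop-trunc},
  their product has a local section $(D,a)$.  Given
  $g\co\NN\to\set{0,1}$, define $\rho\in\Gamma(I)$ by letting $\rho_n$
  be $\omega$ if $g(n)=1$ and the degeneracy of $y_0$ otherwise.  We
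  claim that $g=0$ is equivalent to the decidable statement
  $D\rho=\emptyset$.

  If $g=0$, then $\rho$ is a degeneracy of a vertex, so
  $D\rho=\emptyset$.  Conversely, let $D\rho=\emptyset$.  Then for all
  $i\in I$
  \[
    (a\rho)(i/0)=a(\rho(i/0))=a(\rho(i/1))=(a\rho)(i/1).
  \]
  View the $n$th component of $a\rho$ as an $(I,j)$-cube of $Y$, and
  let $w$ be its image under $q$.  By~\eqref{eq:cocycle},
  $g(n)=q\,\rho_n=w(j/1)=w(j/0)=0$.
\end{proof}

\section{The homotopy theory of the model}
\label{sec:topos}

\emph{From now on we assume excluded middle and the axiom of choice in
  the metatheory.}  Even then the model does not present the homotopy
theory of spaces, because quotients of cubes by symmetries need not be
contractible.  This goes back to Buchholtz and Sattler;
see~\cite{Cavallo,ACCRS}.  We determine what it does present.  The
method is the comparison with fixed-point diagrams familiar from
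equivariant homotopy theory.

Let $\yon$ be the Yoneda embedding.  Let $\QQ$ be the full category of
the cubical sets $Q=\yon S/H$, where $H$ is a group of permutations of
a finite set $S$ of names.  Then $\Hom(Q,X)=X(S)^H$.  This functor of
$X$ preserves monomorphisms, coproducts, pushouts along monomorphisms
and unions of chains.  Let $\partial Q\subseteq Q$ be the image of the
morphisms not defined on all of $S$.

The supports of Lemma~\ref{lem:support} now exist in every cubical
set, and each cube is a degeneracy of a unique cube of full support.
Consequently every monomorphism is a countable composite of pushouts
of coproducts of \emph{cells} $\partial Q\to Q$.  Indeed, we attach,
in order of dimension, one cell for each orbit of missing cubes of
full support, taking for $H$ the stabilizer.

We use the separated product $*$ and the interval $\II$
of~\cite[Section~2]{BCH17}.  We have
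$(\yon S/H)*\yon J=\yon(S\sqcup J)/H$ and
\begin{equation}
  \label{eq:cylinder}
  (X*\II)(I)=\bigl(X(I)\times\set{0,1}\bigr)\sqcup
  \coprod_{i\in I}X(I-i).
\end{equation}
The right adjoint of $-*\II$ is given by $(\mathsf PX)(I)=X(I,i)$ with
$i$ fresh.  The next lemma is a known reformulation of uniformity
(cf.~\cite{SwanLift,SwanId}).

\begin{lemma}
  \label{lem:lifting}
  A type $A\in\Ty(\Gamma)$ admits a Kan structure if and only if
  $\Gamma.A\to\Gamma$ has the right lifting property against the
  inclusions
  \begin{equation}
    \label{eq:anodyne}
    (X*\II)\cup(Y*\set\epsilon)\longrightarrow Y*\II
  \end{equation}
  for $X\subseteq Y$ and $\epsilon\in\set{0,1}$.  It suffices to take
  cells $\partial Q\subseteq Q$.
\end{lemma}
\begin{proof}
  A type $B$ with an acyclic-fibration structure lifts against all
  monomorphisms, by Corollary~\ref{cor:extend}.  Conversely, if $B$
  lifts against monomorphisms, it is a retract of $T_{-2}B$, and so
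  has such a structure by Lemma~\ref{lem:T}.  Now an open box in $A$
  with lid at $\epsilon$ is the same as a tube for the map
  \[
    \mathsf P(\Gamma.A)\longrightarrow
    \Gamma.A\times_\Gamma\mathsf P\Gamma
  \]
  given by evaluation at $\epsilon$, and the two uniformity conditions
  agree.  The claim follows by adjunction and the cell decomposition.
\end{proof}

Call a map \emph{anodyne} if it is a retract of a transfinite
composite of pushouts of maps~\eqref{eq:anodyne}.  This class is
generated by a set.  By~\eqref{eq:cylinder}, $-*\II$ is an exact
cylinder: it preserves colimits and monomorphisms, and the naturality
squares of its two disjoint end inclusions are pullbacks.  Exchanging
two copies of $\II$ shows that anodyne maps are stable under the
pushout product with $\set{0,1}\to\II$.  By Cisinski's theorem
\cite[Theorem~2.4.19]{Cisinski} there is thus a model structure whose
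cofibrations are the monomorphisms and whose fibrant objects are the
cubical sets admitting a Kan structure.  Anodyne maps are weak
equivalences in it, and the weak equivalences between fibrant objects
are the homotopy equivalences.

Let $\EE$ be its $\infty$-category.  So $\EE$ is the localization of
the category of closed Kan types at the equivalences in the sense of
type theory.  Let $\Spc$ be the $\infty$-category of spaces.

Call $Q=\yon S/H$ \emph{reduced} if no name in $S$ is fixed by all of
$H$.  Every object of $\QQ$ is $Q*\yon J$ for some reduced $Q$.  For a
cubical set $X$ put $X_Q(J)=X(S\sqcup J)^H$, and let $\Phi_QX$ be the
nerve of the category of elements $\int X_Q$.  As a space,
\begin{equation}
  \label{eq:Phi}
  \Phi_QX\simeq\colim_{J\in\CC^\op}\Hom(Q*\yon J,X).
\end{equation}

\begin{lemma}
  \label{lem:Phi}
  If $Q$ is reduced, then $\Phi_Q$ preserves weak equivalences, and
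  the induced functor $\EE\to\Spc$ preserves colimits.
\end{lemma}
\begin{proof}
  We first show that $\Phi_Q$ inverts the projection $X*\II\to X$.
  Consider~\eqref{eq:cylinder} at $S\sqcup J$.  An $H$-fixed element
  cannot lie in a summand indexed by $i\in S$, since $H$ moves $i$.
  Hence $(X*\II)_Q=Y*\II$ for $Y=X_Q$.  The functor
  \[
    G\co\textstyle\int Y\to\int(Y*\II),\qquad
    (I,y)\mapsto((I,i),(ys_i,i)),
  \]
  has a left adjoint.  It sends $(K,(y,c))$ to $(K,y)$ for
  $c\in\set{0,1}$, and $(K,(ys_k,k))$ to $(K-k,y)$.  Indeed, a
  morphism into $G(I,y')$ has a prescribed value at $i$, and its other
  values form a morphism into $(I,y')$ from the object just described.
  So $G$ is an equivalence on nerves.  The maps $s_i$ form a natural
  transformation from the composite of $G$ with the projection to the
  identity of $\int Y$.  Hence the projection is an equivalence on
  nerves too.

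  The nerve of the category of elements preserves colimits and
  monomorphisms.  So $\Phi_Q$ preserves monomorphisms, coproducts,
  pushouts along monomorphisms and unions of chains.  We have seen
  that it sends end inclusions $X\to X*\II$ to trivial cofibrations.
  The inclusion of $Y*\set\epsilon$ into the domain
  of~\eqref{eq:anodyne} is a pushout of an end inclusion.  By
  two-out-of-three, $\Phi_Q$ sends~\eqref{eq:anodyne}, and hence every
  anodyne map, to a trivial cofibration.  It also inverts homotopy
  equivalences, since it inverts the projections.  Passing to anodyne
  fibrant replacements, we see that it inverts all weak equivalences.

  As all objects are cofibrant, coproducts and pushouts in $\EE$ are
  computed by coproducts and by pushouts along monomorphisms.  The
  induced functor preserves these, and hence all colimits
  \cite[Proposition~4.4.2.7]{HTT}.
\end{proof}

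Let $\OO$ be the $\infty$-categorical localization of $\QQ$ at the
projections $Q*\II\to Q$.  Thus $\OO$ has finite permutation groups as
objects, and adjoining a fixed point becomes an equivalence.

\begin{theorem}
  \label{thm:topos}
  The inclusion of $\QQ$ into cubical sets induces an equivalence
  \[
    \Fun(\OO^\op,\Spc)\simeq\EE.
  \]
  In particular, $\EE$ is a presheaf $\infty$-topos.
\end{theorem}
\begin{proof}
  By \cite[Corollary~5.1.6.11]{HTT} it suffices to show that
  $\OO\to\EE$ is fully faithful, that mapping out of each object in
  its image preserves colimits, and that these objects generate $\EE$
  under colimits.  The last point follows from the cell decomposition
  by induction on dimension, since $\partial Q$ is built from cells of
  lower dimension than $Q$.

  Every object of $\OO$ is equivalent to a reduced $Q$.  Let $G$ be a
  space-valued functor on cubical sets which inverts the projections.
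  By~\eqref{eq:Phi} and the Yoneda lemma,
  \[
    \Nat(\Phi_Q,G)\simeq\lim_{J\in\CC}G(Q*\yon J)\simeq G(Q).
  \]
  The second equivalence holds because the diagram inverts all
  morphisms and $\CC$, having a terminal object, is weakly
  contractible.  The composite is evaluation at the point $\id_Q$ of
  $\Phi_QQ$.  Functors on a localization form a full subcategory of
  all functors, and $\Phi_Q$ descends to $\EE$ by
  Lemma~\ref{lem:Phi}.  So $\Phi_Q$ is corepresented in $\EE$ by $Q$,
  with universal element $\id_Q$.  By the same lemma, mapping out of
  $Q$ preserves colimits.

  All the objects $Q*\yon J$ lie in $\QQ$, so this computation applies
  equally to functors on $\QQ$.  Hence the restriction of $\Phi_Q$ to
  $\OO$ is corepresented by $Q$, with the same universal element.
  This says that $\OO\to\EE$ is an equivalence on mapping spaces out
  of $Q$.
\end{proof}

\section{Propositions}
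\label{sec:props}

Still working classically, we use $\QQ$ to classify the propositions
of the model.  Preorder the maps $\rho\co Q\to\Gamma$, for $Q\in\QQ$,
by the least preorder such that $\rho g\le\rho$ for all $g$ in $\QQ$,
and such that every $\omega\co Q*\II\to\Gamma$ lies below both of its
ends.  Let $\mathcal D(\Gamma)$ be the Heyting algebra of downward
closed sets.  For a Kan type $A$ over $\Gamma$ let $\sigma(A)$ be the
set of those $\rho$ which lift to $\Gamma.A$.  It is downward closed
by Lemma~\ref{lem:lifting}.

\begin{lemma}
  \label{lem:props}
  For propositions $P,P'$ over $\Gamma$, there is a map $P\to P'$ if
  and only if $\sigma(P)\subseteq\sigma(P')$.  Every
  $\sigma\in\mathcal D(\Gamma)$ is $\sigma(P)$ for a small proposition
  $P$.
\end{lemma}
\begin{proof}
  A map clearly gives an inclusion.  Conversely, let
  $\sigma(P)\subseteq\sigma(P')$.  The pullback of $P'$ along any
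  $Q\to\Gamma.P$ has a section, so it is contractible.  By (B2) and
  Corollary~\ref{cor:extend}, its sections over $\partial Q$ extend to
  $Q$.  We can thus build a section of $P'$ over $\Gamma.P$ cell by
  cell.

  Given $\sigma$, let $E_0=\emptyset$.  Obtain $E_{k+1}\to\Gamma$ from
  $E_k\to\Gamma$ by attaching a cell for each $\rho\co Q\to\Gamma$ in
  $\sigma$ and each lift $\partial Q\to E_k$ of its boundary.  Let $E$
  be the union.  Every map $Q\to E$ factors through an attached cell,
  so it lies over an element of $\sigma$.  Every map $\partial Q\to E$
  lands in some $E_k$.  Hence $E\to\Gamma$ solves a lifting problem
  against $X\subseteq Y$ whenever all composites $Q\to Y\to\Gamma$
  belong to $\sigma$.

  We apply this three times.  Taking $\emptyset\subseteq Q$ shows that
  exactly the elements of $\sigma$ lift to $E$.  In a lifting problem
  against~\eqref{eq:anodyne} for a cell, one end of $Q*\II\to\Gamma$
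  lifts to $E$, so this map is in $\sigma$; thus $E=\Gamma.P$ for a
  Kan type $P$.  Taking the inclusion of both ends into
  $(E\times_\Gamma E)*\II$, whose map to $\Gamma$ factors through $E$,
  shows that $P$ is a proposition.

  It remains to check smallness.  A new cube of $E_{k+1}$ over
  $\gamma\in\Gamma(I)$ is given by $Q=\yon S/H$, a morphism
  $f\co I\to S$ defined on $S$, a map $\rho$ with $\rho f=\gamma$, and
  a lift of its boundary.  There are countably many $Q$ and $f$.  As
  $f$ is a split epimorphism, it determines $\rho$.  The lift is
  determined by finitely many cubes in given fibers of $E_k$.  By
  induction all fibers of $E$ are countable, so $P$ is isomorphic to a
  small type.
\end{proof}

A propositional formula is \emph{valid} if the model validates its
universal closure over the propositions in $\U$, with disjunction read
as the truncated sum.  The logic $\mathsf{KC}$ is intuitionistic
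propositional logic with the scheme of weak excluded middle,
$\neg P\lor\neg\neg P$.

\begin{theorem}
  \label{thm:logic}
  The model satisfies propositional resizing: every proposition, in
  any context and of any size, is equivalent to one in $\U$.  The
  valid propositional formulas are exactly the theorems of
  $\mathsf{KC}$.
\end{theorem}
\begin{proof}
  Resizing is immediate from Lemma~\ref{lem:props}.  (For a larger
  universe, apply it to the generic proposition to obtain the usual
  axiom.)  The lemma also identifies the Heyting algebra of
  propositions over $\Gamma$, up to equivalence, with
  $\mathcal D(\Gamma)$.  So a formula is valid if and only if it holds
  in every $\mathcal D(\Gamma)$.

  This algebra is the product of the algebras of the connected
  components of $\Gamma$.  If $\Gamma$ is connected, then all its
  vertices are equivalent in the preorder, and every $\rho$ lies above
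  a vertex.  Any two nonempty downward closed sets therefore meet,
  which gives weak excluded middle.

  For the converse, let $\Gamma$ be the quotient of
  $\yon\set{i_1,j_1,\dots,i_n,j_n}$ by the group generated by the
  transpositions $(i_k\,j_k)$.  A map $\rho\co\yon S/H\to\Gamma$ is a
  list of $n$ unordered pairs from $S\cup\set{0,1}$, each invariant
  under $H$, in which no name occurs twice.  Let $\lambda\rho$ be the
  set of those $k$ for which the $k$th pair consists of two names
  exchanged by some element of $H$.

  A morphism representing a map $g\co\yon S'/H'\to\yon S/H$ sends
  $H$-fixed names to $H'$-fixed names or to constants, so
  $\lambda(\rho g)\subseteq\lambda\rho$.  The new name of $Q*\II$ is
  fixed, so $\lambda$ has the same value on a map $Q*\II\to\Gamma$ and
  on its ends.  Hence $\lambda$ is monotone.  For $k\in\lambda\rho$,
  setting both names of the $k$th pair to $0$ commutes with $H$, and
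  removes exactly $k$ from $\lambda\rho$.  So every subset of
  $\lambda\rho$ is $\lambda\rho'$ for some $\rho'\le\rho$.  Also
  $\lambda(\id)=\set{1,\dots,n}$.  It follows that $\lambda^{-1}$
  embeds the Heyting algebra of downward closed families of subsets of
  $\set{1,\dots,n}$ into $\mathcal D(\Gamma)$.  Since power sets are
  self-dual, a valid formula holds in the Kripke frame given by any
  finite power set.

  It is well known that these frames characterize $\mathsf{KC}$; we
  recall why.  The logic is complete for finite posets $F$ with a
  least and a greatest element~\cite{CZ}.  Let $T$ be the tree of
  strictly increasing sequences in $F$ starting at the least element.
  Send the empty subset of $T$ to the least element, a nonempty chain
  in $T$ to the last term of its longest member, and any other subset
  to the greatest element.  This is a surjective bounded morphism from
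  the power set of $T$ to $F$, so it preserves validity.
\end{proof}

\begin{remark}
  The case $n=1$ refutes excluded middle, and is essentially the known
  example of the square modulo its symmetry.
  Theorem~\ref{thm:logic} cannot be proved constructively: applied to
  constant subsingletons, weak excluded middle in the model yields
  weak excluded middle for small subsingletons in the metatheory.
\end{remark}

Together with the results of~\cite{BCH17}, we have obtained the
following.

\begin{theorem}
  \label{thm:main}
  Constructively, the model of~\cite{BCH14} has identity types and a
  universe which is univalent and Postnikov complete; in particular it
  validates Whitehead's principle.  It validates countable choice, or
  dependent choice, if and only if WLPO holds.  Classically, it
  presents the $\infty$-topos of presheaves on $\OO$, it satisfies
  propositional resizing, and its propositional logic is
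  $\mathsf{KC}$.
\end{theorem}

\end{document}
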